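# Cyclic Implicit Complexity at All Finite Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curzi and Das characterised the polynomial-time and the elementary functions by circular proofs of ground type. They conjectured characterisations of polynomial space, and asked for higher-order versions of their systems.

We settle both questions, and obtain every level of the exponential time and space hierarchy. We introduce a circular system over all finite modal types, with a parallel cut rule, and read a *degree* off the cycles of each proof. Degree $0$ gives polynomial time without parallel cuts and polynomial space with them. When normal data are produced in degree $0$, degree $r$ gives exactly $r$-fold exponential time and space, respectively. The whole system defines exactly the elementary functions. A related *rank* yields the same hierarchy at ground type.

## 1 Introduction

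A circular proof is a finite graph of inference steps, subject to a global condition on its cycles. Read as a program, it may call itself in patterns that no fixed recursion scheme displays. This makes it difficult to extract resource bounds from such proofs.

Curzi and Das [7] showed how to do so, starting from Bellantoni and Cook's safe recursion [3]. Their main theorem is that the circular system $\mathsf{CNB}$ defines exactly $\mathbf{FELEMENTARY}$, and that its left-leaning fragment $\mathsf{CB}$ defines exactly $\mathbf{FPTIME}$. Both systems have only ground types.

They conjectured that two function algebras capture $\mathbf{FPSPACE}$, and suggested that a parallel cut should give a circular system for this class [7, §7.2]. They also asked for higher-order versions of $\mathsf{CB}$ and $\mathsf{CNB}$ [7, §7.3]. This paper answers these questions as part of a characterisation of all the classes
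$$\mathbf{FPTIME}\subseteq\mathbf{FPSPACE}\subseteq\mathbf{FEXPTIME}\subseteq\mathbf{FEXPSPACE}\subseteq\cdots\subseteq\mathbf{FELEMENTARY}.$$

### Circular systems for time and space

Our system $\mathsf{CNB}^\omega$ has affine, reusable and modal function spaces. Its global conditions only concern steps that lie on cycles, so arbitrary types may be used elsewhere.

The *order* of a proof measures the duplication of functions on its cycles. A proof is *nested* if some cut or application has recursive calls on both sides. Its *degree* is its order, plus one if it is nested. It is *tame* if the subproofs that produce normal data have degree $0$.

Write $\mathbf{FTIME}_r$ and $\mathbf{FSPACE}_r$ for $r$-fold exponential time and space. For every $k\ge0$, the tame proofs of order at most $k$ define exactly the following classes.

| | without parallel cuts | with parallel cuts |
|---|---|---|
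| unnested | $\mathbf{FTIME}_k$ | $\mathbf{FSPACE}_k$ |
| nesting allowed | $\mathbf{FTIME}_{k+1}$ | $\mathbf{FSPACE}_{k+1}$ |

Tameness is automatic in degree $0$. Without it, every positive degree gives exactly $\mathbf{FELEMENTARY}$. We also define a *rank*, which charges for the production of normal data, and which stratifies the ground system $\mathsf{CNB}$ into the classes $\mathbf{FTIME}_r$.

### Comparison with earlier work

Later work on cyclic implicit complexity has treated non-uniform polynomial time [8], and polynomial time in second-order parsimonious logic [1]. We know of no earlier circular characterisation of polynomial space, or of the higher levels above.

Several of these classes have well-known characterisations by recursion schemes. Higher-type safe recursion gives polynomial time under linearity restrictions [4, 11], and the elementary functions without them [14]. Polynomial space is treated in [15, 16, 17] and exponential time in [2]. Jones [12] relates type levels to the exponential time and space hierarchy for programs without constructors. That nesting is worth one order parallels Das's result that circularity is worth one type level in system $\mathsf T$ [9].

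We borrow several techniques. Our order adapts the linear order of Clairambault, Grellois and Murawski [6]. The shared contexts of the parallel cut, weighted by a maximum, resemble the conditional of [10]. The proofs use the principle that lowering the order of a term costs one exponential [18], a Krivine-style evaluator [13], and Tait's computability method [19].

### Outline

Section 2 fixes notation and Section 3 defines the system. Section 4 treats the function algebras. Section 5 bounds the cost of finite terms. Section 6 proves completeness and soundness for the circular systems, ending with the main result, Corollary 19.

## 2 Preliminaries

We write $|x|$ for the binary length of $x$, with $|0|=0$, and $\|\vec x\|=\sum_i|x_i|$. Put $2_0(n)=n$ and $2_{r+1}(n)=2^{2_r(n)}$.

The classes $\mathbf{FTIME}_r$ and $\mathbf{FSPACE}_r$ consist of the functions computable in deterministic time, respectively space, $2_r(p(\|\vec x\|))$ for some polynomial $p$. The output counts towards the space. Thus $r=0$ gives $\mathbf{FPTIME}$ and $\mathbf{FPSPACE}$, and either family has union $\mathbf{FELEMENTARY}$. We use freely that a polynomial in $2_r(\mathrm{poly}(n))$ is again bounded by $2_r(\mathrm{poly}(n))$.

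A two-sorted function $f(\vec x;\vec y)$ has *normal* inputs $\vec x$ and *safe* inputs $\vec y$. The initial functions of the algebra $\mathsf B$ are $0$, the projections, $\mathsf s_i(;y)=2y+i$, $\mathsf p(;y)=\lfloor y/2\rfloor$, and a conditional testing whether a safe input is zero, even and nonzero, or odd. *Safe composition* forms $h(\vec x;\vec y,g(\vec x;\vec y))$ and $h(\vec x,g(\vec x;);\vec y)$. *Safe recursion* has step equations $f(\mathsf s_ix,\vec x;\vec y)=h_i(x,\vec x;\vec y,f(x,\vec x;\vec y))$. Equations for $\mathsf s_ix$ always assume $\mathsf s_ix\ne0$.

We use three published results.

- $f(\vec x;)\in\mathsf B$ if and only if $f\in\mathbf{FPTIME}$ [3].
- Every function of $\mathsf B$ is definable in $\mathsf{CB}$ [7, §6.1].
- Every language in $\mathbf{PSPACE}$ is decided in alternating polynomial time [5].

## 3 Circular systems at finite types

### 3.1 Non-wellfounded typing derivations

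*Types* $A$ and *hypotheses* $\sigma$ are given by
$$A::=N\mid\sigma\multimap A,\qquad\qquad \sigma::=N\mid\Box N\mid F\mid{!F}\mid\Box F,$$
where $F$ ranges over types other than $N$. Erasing the outer modality of $\sigma$, if any, gives a type $\sigma^-$.

The hypotheses $F$ are *affine*, and all others are *reusable*. The hypotheses $\Box N$ and $\Box F$ are also called *normal*. A sequent $\Gamma\Rightarrow A$ has a list of hypotheses on the left and a type, its *succedent*, on the right.

**Definition 1 (Rules).** Below, $\Sigma$ is a list of reusable hypotheses, $\Lambda$ is a list of normal ones, and $\tau\in\{N,\Box N\}$.

$$\frac{}{\sigma\Rightarrow\sigma^-}\,\mathsf{id}\qquad
\frac{}{\Rightarrow N}\,0\qquad
\frac{\Gamma\Rightarrow N}{\Gamma\Rightarrow N}\,\mathsf s_i\qquad
\frac{\Gamma'\Rightarrow A}{\Gamma\Rightarrow A}\,\mathsf{str}\qquad
\frac{\Gamma\Rightarrow N\quad\Gamma,\tau\Rightarrow N\quad\Gamma,\tau\Rightarrow N}{\Gamma,\tau\Rightarrow N}\,\mathsf{cond}_\tau$$

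$$\frac{\Gamma,\sigma\Rightarrow A}{\Gamma\Rightarrow\sigma\multimap A}\,\mathsf{abs}\qquad
\frac{\Sigma,\Delta\Rightarrow\sigma^-\qquad\Sigma,\Gamma\Rightarrow\sigma\multimap A}{\Sigma,\Gamma,\Delta\Rightarrow A}\,\mathsf{app}$$

$$\frac{\Lambda\Rightarrow N\qquad\Lambda,\Gamma,\Box N\Rightarrow N}{\Lambda,\Gamma\Rightarrow N}\,\mathsf{cut}_\Box\qquad
\frac{(\Sigma,\Delta\Rightarrow N)_{1\le j\le m}\qquad\Sigma,\Gamma,N^m\Rightarrow N}{\Sigma,\Gamma,\Delta\Rightarrow N}\,\mathsf{cut}_N$$

In $\mathsf{str}$, the list $\Gamma'$ arises from $\Gamma$ by deleting and permuting hypotheses. In $\mathsf{app}$, the list $\Sigma,\Delta$ must be reusable if $\sigma={!F}$, and normal if $\sigma$ is normal. In $\mathsf{cut}_N$ we have $m\ge1$, and the cut is *parallel* if $m\ge2$.

We abbreviate $\mathsf{cond}_{\Box N}$ to $\mathsf{cond}_\Box$. The *principal type* of $\mathsf{abs}$ and $\mathsf{app}$ is $\sigma\multimap A$. The last premise of an application or cut is *major*, and the others are *minor*. A cut on any hypothesis can be expressed by $\mathsf{abs}$ and $\mathsf{app}$.

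A (regular) *coderivation* $\mathcal D$ is a finite rooted graph of rule instances, with edges from conclusions to premises, in which every node is reachable from the root. It has $|\mathcal D|$ nodes. By a *component* we mean a strongly connected component. Induction on components treats the premises outside a component before the component itself.

We interpret types as full set-theoretic function spaces over $\mathbb N$, ignoring modalities. Each node $\nu$ gives an equation for a function $f_\nu$ of its hypotheses.

- The rules $\mathsf{id},0,\mathsf s_i,\mathsf{str},\mathsf{abs},\mathsf{app}$ have their usual meanings.
- A cut substitutes the values of its minor premises for the new hypotheses of its major premise.
- A conditional on $y$ selects its first, second or third premise according as $y$ is zero, even and nonzero, or odd. In the last two cases it replaces $y$ by $\lfloor y/2\rfloor$.

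### 3.2 Proof-level conditions

For $\Box$-free types and hypotheses, put
$$\mathrm{ord}(N)=0,\qquad\mathrm{ord}(!F)=\mathrm{ord}(F)+1,\qquad\mathrm{ord}(\sigma\multimap A)=\max(\mathrm{ord}(\sigma),\mathrm{ord}(A)).$$
Purely affine types have order $0$, whatever their type level.

**Definition 2 (The system).** A coderivation belongs to $\mathsf{CNB}^\omega$ if it is:

- *safe*: no $\mathsf{cut}_\Box$ lies on a cycle, and every $\mathsf{abs}$ or $\mathsf{app}$ on a cycle has a $\Box$-free principal type;
- *progressing*: every cycle contains a $\mathsf{cond}_\Box$.

From now on all coderivations belong to $\mathsf{CNB}^\omega$. Safety prevents the creation of hypotheses $\Box N$ on cycles. By the pigeonhole argument of [7, §3.5], our progressing condition therefore agrees with the usual one in terms of threads.

**Definition 3 (Degree).** Let $\mathcal D$ be a coderivation.

- Its *order* is the largest order of a principal type on a cycle, or $0$ if there is none.
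- A step $\mathsf{app}$ or $\mathsf{cut}_N$ is *nested* if its major premise and some minor premise both lie in the component of that step. The *nesting* of $\mathcal D$ is $1$ if it has such a step, and $0$ otherwise.
- Its *degree* is its order plus its nesting.
- A *clock* is a sub-coderivation rooted at the minor premise of a $\mathsf{cut}_\Box$, or of an $\mathsf{app}$ with $\sigma$ normal. We call $\mathcal D$ *tame* if all its clocks have degree $0$.
- It is *sequential* if it has no parallel cut, and *ground* if it contains no function type.

All these conditions can be checked in polynomial time by computing components.

A *run* in a component $C$ is a path in $C$ together with values for the hypotheses $\Box N$ at each node. Values are inherited along edges, except that a $\mathsf{cond}_\Box$ must move to the selected premise and shorten the tested value.

**Proposition 4.** A run starting with values $\vec x$ has fewer than $|\mathcal D|(\|\vec x\|+1)$ edges. The equations of $\mathcal D$ have a unique total solution.

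*Proof.* By safety, the number of hypotheses $\Box N$ does not increase along edges of $C$. It is therefore constant on $C$, so the first premise of a $\mathsf{cond}_\Box$ in $C$ lies outside $C$. Any $|\mathcal D|$ consecutive edges of a run contain a cycle, and hence strictly decrease the total length of the values. This gives the bound.

For the second claim, use induction on components. Within a component containing a cycle, use induction on the longest run from $(\nu,\vec x)$. The equation at $\nu$ then determines $f_\nu(\vec x,-)$, as a function of all the remaining inputs, from functions already determined. ∎

A coderivation of $\Box N,\dots,\Box N\Rightarrow N$ *defines* the function $f_{\mathcal D}$ at its root.

**Example 5 (Higher-type recursion).** For $\Box$-free $A$, the equations
$$R(0,h,g)\,\vec z=g\,\vec z,\qquad R(\mathsf s_ix,h,g)\,\vec z=h\,x\,(R(x,h,g))\,\vec z$$
describe a coderivation of $\Box N,\,!(\Box N\multimap A\multimap A),\,A\Rightarrow A$. It abstracts the arguments $\vec z$ of $A$, tests $x$, and returns to its root for the recursive call. The modal application $h\,x$ lies on no cycle. The degree is $\mathrm{ord}(A)$, so degree $0$ includes safe recursion at all affine types, in the style of [11].

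**Remark 6 (The systems of Curzi and Das).** Up to derived rules, $\mathsf{CNB}$ is the ground sequential fragment of $\mathsf{CNB}^\omega$. Our ground sequential rules are derivable from theirs by structural and modal steps.

In the other direction, read their succedent $\Box N$ as $N$, and replace their left modal rule by a $\mathsf{cut}_N$ against $\mathsf{id}$. The minor premise of their $\mathsf{cut}_\Box$ may have safe inputs. Its value does not depend on them [7, §3.2], so we substitute $0$ for them.

Their system $\mathsf{CB}$ imposes the *left-leaning* condition: no cycle passes from a $\mathsf{cut}_N$ to its major premise. Hence $\mathsf{CB}$-coderivations have degree $0$, and $\mathsf{CNB}$-coderivations have degree at most $1$.

### 3.3 Flat coderivations and rank

A coderivation is *flat* if no succedent contains $\Box$, and the only hypothesis containing $\Box$ is $\Box N$. Ground coderivations are flat. In a flat coderivation, each clock is the minor premise of a $\mathsf{cut}_\Box$ and has conclusion $\Box N,\dots,\Box N\Rightarrow N$.

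**Definition 7 (Rank).** Let $\mathcal D$ be a flat coderivation of $\Box N,\dots,\Box N\Rightarrow N$. Its *body* is the subgraph reached from the root without following the minor edge of any $\mathsf{cut}_\Box$. Its *rank* is $k+e+d$, where:

- $k$ is the largest order of a succedent in the body;
- $e$ is $1$ if the body has a nested step, and $0$ otherwise;
- $d$ is the maximum, over paths in the body, of the sum of the ranks of the clocks of the $\mathsf{cut}_\Box$ steps on the path.

This is well defined. By safety, a clock has fewer nodes than $\mathcal D$, and a path meets each $\mathsf{cut}_\Box$ at most once.

**Example 8.** The equations $E(0;y)=\mathsf s_0y$ and $E(\mathsf s_ix;y)=E(x;E(x;y))$, from [7, §3.4], describe a ground sequential coderivation with a nested cut. The function $E(x;1)$ is thus defined in rank $1$, and $|E(x;1)|=2^{|x|}+1$.

## 4 Characterisations for function algebras

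### 4.1 A recursion for machine computations

Call a function *local* if it is built from the initial functions on safe inputs by composition. Local functions have finite, ground, sequential derivations. All our completeness results use the following form of the standard simulation of alternation by parameter substitution (cf. [15, 17]).

**Lemma 9.** Suppose that $m=1$ and $f\in\mathbf{FTIME}_r$, or that $m=2$ and $f\in\mathbf{FSPACE}_r$. There are local functions $\vec\iota,\vec g_1,\dots,\vec g_m,h$ and a polynomial $q$ such that the recursion
$$V_0(\vec c)=0,\qquad V_{t+1}(\vec c)=h\bigl(\vec c,V_t(\vec g_1(\vec c)),\dots,V_t(\vec g_m(\vec c))\bigr)\tag{1}$$
satisfies $V_t(\vec\iota(\vec x))=f(\vec x)$ whenever $t\ge2_r(q(\|\vec x\|))$.

*Proof.* Use register machines whose operations and tests are the initial functions. They simulate Turing machines with polynomial overhead: a tape is two stacks, and a stack is a number with a leading sentinel bit. A configuration $\vec c$ lists the registers and the current instruction. Both the initial configuration $\vec\iota(\vec x)$ and the transition function are local.

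For $m=1$, let $\vec g_1$ be the transition function. Let $h(\vec c,z)$ be the output register if $\vec c$ is halting, and $z$ otherwise.

For $m=2$, let a machine compute $f$ in space $B=2_r(p(\|\vec x\|))$. Consider the triples $(\vec x,1^i,1^b)$ such that this machine halts on $\vec x$ within space $b$, and bit $i$ of its output is $1$. They form a language in $\mathbf{PSPACE}$, which is therefore decided by an alternating machine $M$ in polynomial time.

Now give each configuration of a register machine two successors $\vec g_1(\vec c)$ and $\vec g_2(\vec c)$. The current instruction specifies how $h$ combines their values $z_1,z_2$. It may return $0$ or $1$ (halting), $z_1$ (a deterministic step), their Boolean conjunction or disjunction, or $2z_1+(z_2\bmod2)$. These operations are local, and suffice to simulate $M$.

Our machine first computes $1^B$ and enters a loop with $i=0$. If $i=B$, it halts with value $0$. Otherwise it branches using the last operation. The first successor re-enters the loop with $i+1$, and the second runs $M$ on $(\vec x,1^i,1^B)$.

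The value of the loop at $i$ is $\lfloor f(\vec x)/2^i\rfloor$. The computation tree has height polynomial in $B+\|\vec x\|$, and $V_t$ returns its value once $t$ exceeds that height. ∎

### 4.2 Composition during recursion

Let $\mathsf{PB}$ be the closure of the initial functions under safe composition and the scheme
$$f(0,\vec x;\vec y)=g(\vec x;\vec y),\qquad f(\mathsf s_ix,\vec x;\vec y)=h_i\bigl(x,\vec x;\vec y,(f(x,\vec x;\vec g_j(x,\vec x;\vec y)))_{j\le m}\bigr).\tag{2}$$
Curzi and Das conjectured that this algebra, and its extension to recursion on permutations of prefixes, both capture $\mathbf{FPSPACE}$. They did not spell out the extension. We define it so that it contains both (2) and their algebra $\mathsf B^\subset$.

Write $\vec u\subseteq\vec x$ if, after a permutation, each $u_i$ is a binary prefix of $x_i$. Write $\vec u\subset\vec x$ if moreover $\|\vec u\|<\|\vec x\|$.

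Start from the initial functions and two-sorted oracles. Close under safe composition, requiring functions substituted into normal positions to be oracle-free. Close also under the scheme
$$f(\vec x;\vec y)=h(a_1,\dots,a_m)(\vec x;\vec y),\qquad a_j(\vec u;\vec v)=\begin{cases}f(\vec u;\vec g_j(\vec x,\vec u;\vec y,\vec v))&\text{if }\vec u\subset\vec x,\ \vec v\subseteq\vec y,\\0&\text{otherwise.}\end{cases}\tag{3}$$
Here the $\vec g_j$ are oracle-free, while $h$ is defined over the oracles $a_1,\dots,a_m$ and possibly others. Let $\mathsf{PB}^\subset$ consist of the resulting oracle-free functions. Scheme (2) is a special case of (3), using the conditional and $\mathsf p$.

**Theorem 10.** $f(\vec x;)\in\mathsf{PB}$ if and only if $f(\vec x;)\in\mathsf{PB}^\subset$, if and only if $f\in\mathbf{FPSPACE}$.

*Proof.* Let $f\in\mathbf{FPSPACE}$ and apply Lemma 9. The function $v(w;\vec c)=V_{|w|}(\vec c)$ is an instance of (2). Substitute $\vec\iota(\vec x)$ for $\vec c$, and for $w$ a function of $\mathsf B\subseteq\mathsf{PB}$ whose values have length at least $q(\|\vec x\|)$. This gives $f\in\mathsf{PB}\subseteq\mathsf{PB}^\subset$.

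For the converse we prove the following by induction on definitions over oracles. There is a monotone polynomial $p_f$ such that, if $n=\|\vec x\|$ and $\ell$ bounds the lengths of $\vec y$ and of all oracle values, then
$$|f(\vec x;\vec y)|\le p_f(n)+\ell.$$
Moreover, an oracle machine computes $f$ in space polynomial in $n+\ell$, counting its queries.

Initial functions and oracles are immediate. For composition in a safe position take $p_h(n)+p_g(n)$. For composition in a normal position take $p_h(n+p_g(n))$, using that $g$ is oracle-free. The machines compose in both cases.

For (3), choose a monotone polynomial $s$ such that the relevant values of the $\vec g_j$ have length at most $s(n)+\ell$. Put $p_f(n)=(n+1)(p_h(n)+s(n))$. We prove the bound by induction on $n$, for all $\ell$ at once. The values of the $a_j$ have length at most
$$n(p_h(n)+s(n))+s(n)+\ell,$$
and applying the bound for $h$ adds $p_h(n)$, as required.

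To compute $f$, run the machine for $h$ and answer its queries to the $a_j$ recursively. At most $n+1$ copies are active at once. Their safe inputs have length at most $ns(n)+\ell$, and their oracle values are polynomially bounded. Each copy therefore uses polynomial space. ∎

## 5 A Bounding Lemma for finite terms

Once its normal inputs are fixed, a flat coderivation will unfold into a finite term. In this section we bound the cost of such terms.

Variables carry $\Box$-free hypotheses $N$, $F$ or $!F$. A variable with hypothesis $\sigma$ has type $\sigma^-$. An *atom* $a$ is a numeral or a variable of type $N$, and $u$ ranges over the other variables. Terms are
$$M::=a\mid u\mid\lambda z.M\mid MQ\mid\mathsf s_iM\mid\mathsf{case}(a;M_0,y.M_1,y.M_2)\mid\mathsf{let}\ \vec y=\vec P\ \mathsf{in}\ M\mid\mathsf{tick}\,M.$$
They are simply typed. The argument of $\mathsf s_i$, the branches of a case and the terms $P_j$ have type $N$. A let or a tick has the type of its body $M$. We also impose two conditions on all subterms.

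1. No affine variable is free on both sides of an application, or in both some $P_j$ and the body of a let.
2. In $MQ$, if $M:N\multimap A$ then $Q$ is an atom. If $M:{!F}\multimap A$ then $Q$ has no free affine variable.

These conditions are preserved by $\beta$-reduction.

In the *cost semantics*, a term of type $N$ denotes a pair $(v,c)\in\mathbb N^2$ of a value and a cost. Variables and arguments of type $N$ range over plain numbers. Function types are full function spaces, and $!$ is ignored. For $c\in\mathbb N$, define $c+d$ by $c+(v,c')=(v,c+c')$, and pointwise at function types.

An atom has cost $0$. Abstraction, application, $\mathsf s_i$ and case have their usual meanings and add no cost. If $P_j$ denotes $(v_j,c_j)$, then
$$[\![\mathsf{tick}\,M]\!]=1+[\![M]\!],\qquad[\![\mathsf{let}\ \vec y=\vec P\ \mathsf{in}\ M]\!]=\max_jc_j+[\![M]\!]_{\vec y:=\vec v}.$$
This semantics validates $\beta$-reduction, and also the commutations
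$$(\mathsf{tick}\,M)Q=\mathsf{tick}(MQ),\qquad(\mathsf{let}\ \vec y=\vec P\ \mathsf{in}\ M)Q=\mathsf{let}\ \vec y=\vec P\ \mathsf{in}\ MQ,\tag{4}$$
with bound variables chosen fresh.

The *level* of a term is the largest order of the type of a subterm. Its *weight* is given by
$$\begin{aligned}
w(a)=w(u)&=1,\\
w(\lambda z.M)=w(\mathsf s_iM)=w(\mathsf{tick}\,M)&=1+w(M),\\
w(MQ)&=1+w(M)+w(Q),\\
w(\mathsf{case}(a;M_0,y.M_1,y.M_2))&=1+\max\nolimits_jw(M_j),\\
w(\mathsf{let}\ \vec y=\vec P\ \mathsf{in}\ M)&=1+\max\nolimits_jw(P_j)+w(M).
\end{aligned}$$
The commutations (4), read from left to right, preserve weight and conditions 1 and 2. Substituting atoms also preserves weight. Induction on $M$ gives
$$w(M[Q/u])\le w(M)\,w(Q),\qquad\text{and}\qquad w(M[Q/u])\le w(M)+w(Q)\ \text{ if $u$ is affine.}\tag{5}$$
For the second inequality, condition 1 ensures that $u$ occurs in at most one summand wherever two weights are added.

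**Lemma 11 (Lowering the level).** Let $M$ have level at most $k+1$. Suppose that its type, and the types of its free variables, have order at most $k$. Then there is a term $M^*$ of level at most $k$, with the same type and cost semantics and no new free variables, such that $w(M^*)\le2^{w(M)}$.

*Proof.* We use induction on $w(M)$, leaving atoms and variables unchanged. Write $M=HQ_1\cdots Q_n$, where $H$ is not an application. By (4) we may assume that $n=0$ if $H$ is a let or a tick. Three cases remain.

*Case 1: $H=\lambda z.P$, $n\ge1$, and $z$ is affine or has type $N$.* By (5) and condition 2, the term $P[Q_1/z]Q_2\cdots Q_n$ has smaller weight than $M$. It satisfies the assumptions, so we apply the induction hypothesis to it.

*Case 2: $H=\lambda u.P$, $n\ge1$, and $u$ has hypothesis $!F$.* The type of $H$ has order at most $k+1$, so $\mathrm{ord}(F)\le k$. Thus the induction hypothesis applies both to $Q_1$ and to $R=PQ_2\cdots Q_n$. Put $M^*=R^*[Q_1^*/u]$. This is a term, because $Q_1^*$ has no free affine variable. It has level at most $k$, and by (5) its weight is at most $2^{w(R)+w(Q_1)}\le2^{w(M)}$.

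*Case 3: $H$ is a variable, or $n=0$.* The arguments $Q_i$, or respectively the immediate subterms of $M$, satisfy the assumptions and have smaller weight. Transform them and reassemble the term. The weight bound follows from $1+2^a\le2^{1+a}$ and $1+2^a+2^b\le2^{1+a+b}$, for $a,b\ge1$. ∎

**Lemma 12 (Bounding Lemma).** A closed term $M$ of type $N$ and level at most $k$ has cost at most $2_k(w(M))$.

*Proof.* After $k$ applications of Lemma 11, it suffices to treat $k=0$. We use induction on weight, first applying (4) as above. The head of $M$ is not a variable, since $M$ is closed.

If the head is an abstraction, its variable is affine or has type $N$. Then $\beta$-reduction decreases the weight and preserves the cost. A numeral has cost $0$. A successor or a case has the cost of a closed term of smaller weight. A tick adds one to both cost and weight. Finally, by the induction hypothesis, a let has cost at most $\max_jw(P_j)+w(M'[\vec v/\vec y])<w(M)$, where $M'$ is its body. ∎

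## 6 Characterisations for circular systems

### 6.1 Completeness

**Theorem 13.** Let $f\in\mathbf{FSPACE}_r$.

1. $f$ is defined by a ground coderivation of rank at most $r$.
2. If $r=k+e$ with $k\ge0$ and $e\in\{0,1\}$, then $f$ is defined by a tame coderivation of order at most $k$ and nesting at most $e$.

If $f\in\mathbf{FTIME}_r$, both coderivations can be chosen sequential.

*Proof.* Apply Lemma 9, with $m=2$ for space and $m=1$ for time. By Section 2 and Remark 6, some ground sequential coderivation of degree $0$ defines a function $b$ with $|b(\vec x)|\ge q(\|\vec x\|)$. This coderivation has rank $0$.

(1) Define $v(w;\vec c)=V_{|w|}(\vec c)$ by a $\mathsf{cond}_\Box$ on $w$. The first premise returns $0$. The other two are a $\mathsf{cut}_N$ with $m$ minor premises, whose major premise is a finite derivation of $h$. The $j$th minor premise computes the components of $\vec g_j(\vec c)$ by sequential cuts, and then returns to the root. Each cut has only finite derivations on one of its sides, so no step is nested.

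Substitute $\vec\iota(\vec x)$ for $\vec c$. Obtain $w$ by $r+1$ successive $\mathsf{cut}_\Box$ steps: the first computes $b(\vec x)$, and each of the others applies $E(-;1)$ from Example 8. The rank is $r$. Since $|w|\ge2_r(q(\|\vec x\|))$, the function defined is $f$.

(2) Let $K=N\multimap\cdots\multimap N$ be the type of the functions $V_t$. Put $T_0=K\multimap K$ and $T_{j+1}={!T_j}\multimap T_j$, so that $\mathrm{ord}(T_j)=j$. There are finite derivations of $\Rightarrow T_j$ for
$$H_0=\lambda u.\lambda\vec c.\,h\bigl(\vec c,u(\vec g_1(\vec c)),\dots,u(\vec g_m(\vec c))\bigr),\qquad H_{j+1}=\lambda s.\lambda u.\,s(s\,u).$$
In $H_0$, the affine hypothesis $u$ is shared by the $m$ minor premises of one $\mathsf{cut}_N$. Note that $H_0V_t=V_{t+1}$.

As in Example 5, the following equations describe coderivations $I_0,I_1$ of $\Box N\Rightarrow T_k$. Here $u,\vec z$ are all the arguments of $T_k$.
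$$\begin{aligned}
I_0(0)\,u\,\vec z&=u\,\vec z,&\qquad I_0(\mathsf s_iw)\,u\,\vec z&=H_k\,(I_0(w)\,u)\,\vec z,\\
I_1(0)\,u\,\vec z&=H_k\,u\,\vec z,&I_1(\mathsf s_iw)\,u\,\vec z&=I_1(w)\,(I_1(w)\,u)\,\vec z.
\end{aligned}$$
Each of $u,\vec z$ is used once on each right-hand side. For $k\ge1$, the argument $I_e(w)\,u$ has a reusable context, as $\mathsf{app}$ requires. The principal types on cycles are $T_k$ and its successive codomains. Hence $I_e$ has order $k$ and nesting $e$.

By induction on $|w|$, the function $I_e(w)$ is the $2_e(|w|)$-fold iterate of $H_k$. Moreover $H_{j+1}^{\,t}\,s=s^{2^t}$. Therefore
$$I_e(w)\,H_{k-1}\cdots H_0\,V_0=V_{2_{k+e}(|w|)},$$
where the list $H_{k-1}\cdots H_0$ is empty for $k=0$. Apply this to $\vec\iota(\vec x)$, and substitute $b(\vec x)$ for $w$ by a $\mathsf{cut}_\Box$. The result defines $f$, and all its clocks have degree $0$. ∎

### 6.2 Soundness for flat coderivations

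**Theorem 14.** If $\mathcal D$ is flat and has rank $r$, then $f_{\mathcal D}\in\mathbf{FSPACE}_r$. If $\mathcal D$ is also sequential, then $f_{\mathcal D}\in\mathbf{FTIME}_r$.

*Proof.* We use induction on $|\mathcal D|$, so the theorem holds for the clocks. Write $r=k+e+d$ as in Definition 7, and fix inputs of total length $n$. Constants and polynomials below depend only on $\mathcal D$.

*Step 1: normal values.* A *state* $(\nu,\vec x)$ is a node of the body together with values for its hypotheses $\Box N$. At a $\mathsf{cond}_\Box$, its successor is the selected premise, with the value updated. At a $\mathsf{cut}_\Box$, its successor is the major premise, with the value of the clock added. At other steps every premise is a successor, with inherited values. We only consider states reachable from the initial one.

A path meets at most $|\mathcal D|$ clocks, and their ranks sum to at most $d$. A clock of rank $j$, on inputs of total length $\ell$, is computed in space $2_j(\mathrm{poly}(\ell))$, including its output. So there is a bound
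$$L\le2_d(\mathrm{poly}(n))$$
on $\|\vec x\|$ in all states. Every clock value needed is computable in space $2_d(\mathrm{poly}(n))$, and in time of that form if $\mathcal D$ is sequential. By Proposition 4, every sequence of successive states has length $O(L+1)$.

*Step 2: unfolding.* We may therefore assign to each state a finite term $U(\nu,\vec x)$, whose free variables correspond to the hypotheses of $\nu$ other than $\Box N$. It is $\mathsf{tick}$ applied to the term in the table below. There $U$ and $U_j$ are the terms of the successor states, and $U$ belongs to the major premise when there is one.

| step | term |
|---|---|
| $0$, $\mathsf{id}$ | the corresponding numeral or variable |
| $\mathsf{str}$, $\mathsf{cond}_\Box$, $\mathsf{cut}_\Box$ | $U$ |
| $\mathsf s_i$ | $\mathsf s_iU$ |
| $\mathsf{cond}_N$ | $\mathsf{case}(y;U_0,y.U_1,y.U_2)$ |
| $\mathsf{abs}$ | $\lambda z.U$ |
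| $\mathsf{app}$ with $\sigma\ne N$ | $U\,U_1$ |
| $\mathsf{app}$ with $\sigma=N$ | $\mathsf{let}\ y=U_1\ \mathsf{in}\ U\,y$ |
| $\mathsf{cut}_N$ | $\mathsf{let}\ \vec y=U_1,\dots,U_m\ \mathsf{in}\ U$ |

The typing rules guarantee conditions 1 and 2 of Section 5, and these terms have level at most $k$. At each step the weight is at most $4$ plus twice the largest weight of a successor. So all weights are at most $2^{O(L+1)}$.

If $e=0$ we can do better. Let $C$ be a component, and let $W\ge1$ bound the weights at premises of $C$ lying outside $C$. Whenever two weights are added at a step of $C$, one of them is at most $W$, because the step is not nested. Here the minor premises of a parallel cut contribute only their maximum.

By induction on $\ell$, a state whose longest run in $C$ has $\ell$ edges thus has weight at most $(\ell+2)(W+4)$. Proposition 4 and induction on components now bound all weights by a polynomial in $L$.

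In both cases the weights are at most $2_e(\mathrm{poly}(L))$. By Lemma 12, the cost $T$ of the term at the root satisfies
$$T\le2_{k+e}(\mathrm{poly}(L))\le2_r(\mathrm{poly}(n)).\tag{6}$$

*Step 3: evaluation.* The unfolded terms can be much larger than their weights, so the evaluator does not construct them. It works on the graph $\mathcal D$.

An *environment* for a node assigns numbers to its hypotheses $N$ and $\Box N$, and closures to its other hypotheses. A *closure* is a node together with a previously constructed environment for it. A *call* $(\nu,\rho,\pi)$ consists of a node, an environment, and a list of numbers and closures supplying all arguments of the succedent. It returns a number, as follows.

- The step $0$ returns $0$, and $\mathsf{id}$ on a number returns that number. On a closure $(\mu,\rho')$, the step $\mathsf{id}$ calls $(\mu,\rho',\pi)$.
- The step $\mathsf{str}$ and the conditionals call the appropriate premise with the updated environment. So does $\mathsf s_i$, which then appends the bit $i$.
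- The step $\mathsf{abs}$ moves the first entry of $\pi$ into the environment and calls its premise.
- The step $\mathsf{app}$ adds an entry to the front of $\pi$ and calls its major premise. If $\sigma\ne N$, this entry is the closure of the minor premise. If $\sigma=N$, it is the result of first calling the minor premise.
- The step $\mathsf{cut}_N$ calls its minor premises in turn, and then calls its major premise on the results.
- The step $\mathsf{cut}_\Box$ computes its clock by the machine from Step 1, and calls its major premise.

In the cost semantics, interpret a closure by the unfolding of its state, under its environment. Interpret a call in the same way, applied to $\pi$. Each call thereby has a cost $c$. Comparing the clauses above with the table gives
$$c=1+\max(c_1,\dots,c_m)+c'.\tag{7}$$
Here the $c_j$ are the costs of its direct calls to minor premises, and $c'$ is the cost of its remaining direct call. Absent terms are $0$.

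Induction on $c$, using (7), now shows the following.

- The call terminates with recursion depth at most $c$. Its result is correct, since each clause follows the defining equation of its node.
- If $\mathcal D$ is sequential, exactly $c$ calls are made in total.
- Let $b\ge L$ bound the lengths of all numbers in $\rho$ and $\pi$, including those inside closures. Then all numbers arising in the call have length at most $b+c$. Indeed, the minor calls return numbers of length at most $b+\max_jc_j$, and we use this as the bound for the remaining call.

Each call stores boundedly many numbers and pointers, and creates at most one closure. Only numbers are returned, so this storage can be released when the call ends. Apart from the clocks, the space used is therefore polynomial in $T+L$. In the sequential case so is the time, and at most $T$ clock values are computed. The theorem follows from Step 1 and (6). ∎

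**Remark 15.** At ground type, the left-leaning condition has to be relaxed if parallel cuts are to add any power. Suppose that $\mathcal D$ is ground and that no cycle passes from a $\mathsf{cut}_N$ to its major premise. Then no hypothesis is created within a component, so all inputs reached there are prefixes of the initial inputs. There are polynomially many such tuples, and by Theorem 14 all values have polynomial length. Tabulation, by induction on components, gives $f_{\mathcal D}\in\mathbf{FPTIME}$.

### 6.3 The Flattening Lemma

It remains to remove the unrestricted types that occur outside cycles.

Fix $k\ge0$ and $e\in\{0,1\}$. Call a type *plain* if it is $\Box$-free and has order at most $k$. Call a hypothesis *plain* if it is $\Box N$, or is $\Box$-free and has order at most $k$.

Let $\mathcal C$ be the class of coderivations of nesting at most $e$ in which all hypotheses and succedents are plain. Its members are flat. When treating sequential coderivations, we also require the members of $\mathcal C$ to be sequential.

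We identify a function for the sequent $\Gamma\Rightarrow\sigma_1\multimap\cdots\multimap\sigma_n\multimap N$ with a number-valued function on the *argument list* $\Gamma,\sigma_1,\dots,\sigma_n$. For plain sequents, $\mathsf{abs}$, $\mathsf{app}$ and $\mathsf{id}$ show that this does not affect definability in $\mathcal C$. The $\mathcal C$-definable functions are closed under:

- **(a)** permuting arguments, and adding unused plain arguments;
- **(b)** substituting a definable function for an argument $\sigma$, subject to the side conditions of $\mathsf{app}$;
- **(c)** identifying two arguments with the same reusable hypothesis.

For (b), use $\mathsf{cut}_\Box$ if $\sigma=\Box N$, and $\mathsf{abs}$ and $\mathsf{app}$ otherwise. For (c), use the same steps with a shared hypothesis and minor premise $\mathsf{id}$. None of these constructions adds a cycle.

**Definition 16 (Admissibility).** A *filler* for a non-plain hypothesis $\sigma$ is an admissible function $\psi$ for a sequent $\Theta\Rightarrow\sigma^-$, where $\Theta$ is plain. We require $\Theta$ to be reusable if $\sigma={!F}$, and normal if $\sigma=\Box F$.

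An *instance* of a function is obtained by replacing each non-plain argument by $\psi(\vec z)$, where $\psi$ is a filler for it and $\vec z$ are fresh arguments with hypotheses $\Theta$. A function is *admissible* if all its instances are $\mathcal C$-definable.

This is a definition by induction on the largest size of a non-plain argument, since the non-plain arguments of a filler for $\sigma$ are smaller than $\sigma$. Filling only some arguments of an admissible function gives an admissible function, as its instances are instances of the original.

**Lemma 17.** In a coderivation of order at most $k$ and nesting at most $e$, with any conclusion, every $f_\nu$ is admissible.

*Proof.* We use induction on components. First consider the following steps, when they lie on no cycle.

For $\mathsf{abs}$, the premise and the conclusion give the same function on the same argument list. For $\mathsf{str}$, use (a). For $\mathsf{id}$ on a plain hypothesis, the step itself belongs to $\mathcal C$. For $\mathsf{id}$ on a non-plain hypothesis, each instance is an instance of the chosen filler.

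For $\mathsf{app}$ with principal type $\sigma\multimap A$, fix an instance of the conclusion. Insert its fillers into the context of the minor premise. This gives an admissible function $\chi$ for a sequent $\Theta\Rightarrow\sigma^-$ with $\Theta$ plain. Fillers replace reusable hypotheses by reusable lists, and normal hypotheses by normal lists. So $\Theta$ inherits the side condition of the step.

- If $\sigma$ is not plain, then $\chi$ is a filler for it. Together with the other fillers, it gives an instance of the major premise, which is definable.
- If $\sigma$ is plain, then all arguments of $\chi$ are plain, so $\chi$ is definable. Substitute it into the corresponding instance of the major premise by (b).

In both cases, identifying the two copies of the arguments coming from $\Sigma$, by (c), gives the required instance. A $\mathsf{cut}_\Box$ is treated in the same way, with $\sigma=\Box N$.

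Any remaining component $C$ either contains a cycle, or is a single step $0$, $\mathsf s_i$, $\mathsf{cond}$ or $\mathsf{cut}_N$. All principal types in $C$ are plain, by safety and the bound on the order. Thus every non-plain hypothesis of a premise of a step in $C$ is inherited from the conclusion of that step.

Moreover, all steps of $C$ and all their premises have plain succedents. This is clear for steps other than $\mathsf{str}$. A chain of $\mathsf{str}$ steps in $C$ preserves the succedent and, by progressiveness, ends at another kind of step in $C$.

Fix an instance of $f_\nu$ with $\nu\in C$, given by fillers $\psi_1,\dots,\psi_s$. We build a finite graph whose nodes are pairs $(\mu,\alpha)$. Here $\mu\in C$, and $\alpha$ assigns a suitable $\psi_i$ to each non-plain hypothesis of $\mu$.

The sequent at $(\mu,\alpha)$ is that of $\mu$, with each non-plain hypothesis replaced by the context of its filler. Its rule is that of $\mu$, and its premises carry the inherited assignments. This is a legal rule instance, because the replacement preserves reusability and normality. At each premise outside $C$, attach a fresh $\mathcal C$-coderivation of the corresponding instance, given by the induction hypothesis.

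Every cycle among the pairs projects to a closed path in $C$. So the new graph is safe and progressing, and a nested step among the pairs would project to a nested step of $C$. Hence the part reachable from $\nu$ with its given assignment belongs to $\mathcal C$. The instances of the functions $f_\mu$ satisfy its equations. By the uniqueness in Proposition 4, it defines the required instance. ∎

**Lemma 18 (Flattening Lemma).** Let $\mathcal D$ be a coderivation of $\Box N,\dots,\Box N\Rightarrow N$, of order $k$ and nesting $e$. Then $f_{\mathcal D}$ is defined by a flat coderivation $\mathcal D'$, which is sequential if $\mathcal D$ is. If $\mathcal D$ is tame, then $\mathcal D'$ can be chosen of rank at most $k+e$.

*Proof.* All arguments of $f_{\mathcal D}$ are plain, so the first claim follows from Lemma 17.

Now let $\mathcal D$ be tame. Write $\mathcal C_0$ and *0-admissible* for the notions above with $k=e=0$. We repeat the proof of Lemma 17 for $\mathcal D$, with two changes:

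- $\mathcal C$ is restricted to coderivations whose clocks belong to $\mathcal C_0$;
- fillers for hypotheses $\Box F$ must also be 0-admissible.

Closure (b) now requires a function substituted for $\Box N$ to be $\mathcal C_0$-definable. Closure (c) only adds the clock $\mathsf{id}$, and the graph of pairs adds no clock. So the only new obligation arises at a $\mathsf{cut}_\Box$, or at an $\mathsf{app}$ with $\sigma$ normal. There we must show that $\chi$ is also 0-admissible.

The minor premise of such a step has degree $0$, by tameness. Its function is therefore 0-admissible by Lemma 17. Its context is normal, so all the fillers inserted into it are 0-admissible and have contexts $\Box N,\dots,\Box N$. Hence $\chi$ is 0-admissible.

We obtain a coderivation $\mathcal D'$ with succedents of order at most $k$, nesting at most $e$, and all clocks in $\mathcal C_0$. Such clocks have rank $0$, by induction on their size. So $\mathcal D'$ has rank at most $k+e$. ∎

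We can now state the main result.

**Corollary 19.** Let $f$ be a number-theoretic function, and let $r=k+e$ with $k\ge0$ and $e\in\{0,1\}$. The following are equivalent:

1. $f\in\mathbf{FSPACE}_r$;
2. $f$ is defined by a tame coderivation of order at most $k$ and nesting at most $e$;
3. $f$ is defined by a tame coderivation of degree at most $r$;
4. $f$ is defined by a flat coderivation of rank at most $r$;
5. $f$ is defined by a ground coderivation of rank at most $r$.

The same equivalences hold for $\mathbf{FTIME}_r$ and sequential coderivations. In particular, degree $0$ defines exactly $\mathbf{FPSPACE}$, and sequential degree $0$ defines exactly $\mathbf{FPTIME}$. The whole of $\mathsf{CNB}^\omega$ defines exactly $\mathbf{FELEMENTARY}$.

*Proof.* Theorem 13 gives (1)⇒(2) and (1)⇒(5). The implications (2)⇒(3) and (5)⇒(4) are immediate. Lemma 18 gives (3)⇒(4), and Theorem 14 gives (4)⇒(1). Each of these results also covers the sequential case. Coderivations of degree $0$ are tame, which gives the claim about degree $0$.

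Finally, by Lemma 18 every definable function has a flat coderivation of some rank, and so is elementary by Theorem 14. Every elementary function is definable by Theorem 13. ∎

## 7 Conclusions and further remarks

The two characterisations of Curzi and Das extend to all finite types, and are the ends of a hierarchy that circular proofs capture level by level. Among tame proofs, one order and the presence of nesting each cost exactly one exponential. The parallel cut turns each time class into the corresponding space class. The ground case of rank $0$ is the circular characterisation of $\mathbf{FPSPACE}$ proposed in [7, §7.2].

### 7.1 On tameness

Tameness cannot be dropped from Corollary 19(3) for any $r\ge1$. The coderivations of Theorem 13(1) all have degree at most $1$, and the sequential ones among them already define every elementary function. Without tameness, therefore, every degree bound $r\ge1$ gives exactly $\mathbf{FELEMENTARY}$.

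### 7.2 Below polynomial time

Curzi and Das also suggested that parallel cuts might help to characterise $\mathbf{ALOGTIME}$ and $\mathbf{NC}$. We have not treated these classes. They appear to need a conditional that halves the length of a normal input, so that runs have logarithmic length, together with different initial functions.

## References

[1] M. Acclavio, G. Curzi and G. Guerrieri. Non-wellfounded parsimonious proofs and non-uniform complexity. arXiv:2404.03311.

[2] T. Arai and N. Eguchi. A new function algebra of EXPTIME functions by safe nested recursion. *ACM Trans. Comput. Log.* 10, 2009.

[3] S. Bellantoni and S. Cook. A new recursion-theoretic characterization of the polytime functions. *Comput. Complexity* 2, 1992.

[4] S. Bellantoni, K.-H. Niggl and H. Schwichtenberg. Higher type recursion, ramification and polynomial time. *Ann. Pure Appl. Logic* 104, 2000.

[5] A. Chandra, D. Kozen and L. Stockmeyer. Alternation. *J. ACM* 28, 1981.

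[6] P. Clairambault, C. Grellois and A. Murawski. Linearity in higher-order recursion schemes. *Proc. ACM Program. Lang.* 2 (POPL), 2018.

[7] G. Curzi and A. Das. Cyclic implicit complexity. *LICS* 2022. Section numbers refer to the full version, arXiv:2110.01114.

[8] G. Curzi and A. Das. Non-uniform complexity via non-wellfounded proofs. *CSL* 2023.

[9] A. Das. A circular version of Gödel's T and its abstraction complexity. arXiv:2012.14421.

[10] M. Gaboardi, J.-Y. Marion and S. Ronchi Della Rocca. An implicit characterization of PSPACE. arXiv:1006.0030.

[11] M. Hofmann. A mixed modal/linear lambda calculus with applications to Bellantoni–Cook safe recursion. *CSL* 1997.

[12] N. D. Jones. The expressive power of higher-order types or, life without CONS. *J. Funct. Program.* 11, 2001.

[13] J.-L. Krivine. A call-by-name lambda-calculus machine. *Higher-Order Symb. Comput.* 20, 2007.

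[14] D. Leivant. Ramified recurrence and computational complexity III: higher type recurrence and elementary complexity. *Ann. Pure Appl. Logic* 96, 1999.

[15] D. Leivant and J.-Y. Marion. Ramified recurrence and computational complexity II: substitution and poly-space. *CSL* 1994.

[16] D. Leivant and J.-Y. Marion. Predicative functional recurrence and poly-space. *TAPSOFT* 1997.

[17] I. Oitavem. Characterizing PSPACE with pointers. *Math. Log. Q.* 54, 2008.

[18] H. Schwichtenberg. Complexity of normalization in the pure typed lambda-calculus. *The L. E. J. Brouwer Centenary Symposium*, 1982.

[19] W. W. Tait. Intensional interpretations of functionals of finite type I. *J. Symb. Log.* 32, 1967.
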